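\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ord}{\operatorname{ord}}
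\newcommand{\dlog}{d\log}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title{Deformations of log surfaces and the divisor $K+\frac12D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a smooth complex projective surface $X$. If $X\setminus D$ is a $\Q$-homology plane, then the condition $\kappa(K_X+\frac12D)=-\infty$ is known, by a long classification, to force the vanishing of the obstruction space $H^2(\cT_X(-\log D))$. We prove this implication for all pairs. For rational $X$ we describe the pairs with a nonzero obstruction space for which $K_X+\frac12D$ is not big, and we deduce that the deformation space is smooth whenever $\kappa(K_X+\frac12D)\leq 0$. Both the coefficient $\frac12$ and the bound $0$ are optimal.
\end{abstract}

\maketitle

\section{Main results}

We work over $\C$. A \emph{smooth pair} $(X,D)$ is a smooth projective surface $X$ together with a reduced simple normal crossing (snc) divisor $D$. Its Kuranishi space $\Def(X,D)$ has tangent space $H^1(\cT_X(-\log D))$, and the obstructions lie in $H^2(\cT_X(-\log D))$, see \cite{Ka78}. Such spaces govern the deformations of open surfaces and, through log resolutions, the equisingular deformations of curves on surfaces. Finding conditions for their smoothness is a classical problem (see \cite{GLS}). They can be singular already for plane curves with nodes and cusps \cite{Wahl}, and in fact arbitrarily singular \cite{Vakil}.

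We consider the birational form of the problem: how much negativity of the adjoint divisors $K_X+tD$ is needed to exclude obstructions? We give a sharp answer, with no assumption on the components of $D$ or on the topology of $X\setminus D$.

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a smooth pair.
\begin{enumerate}[(i)]
\item If $\kappa(K_X+\frac12D)=-\infty$ then $H^2(\cT_X(-\log D))=0$.
\item If $X$ is rational and $\kappa(K_X+\frac12D)\leq 0$ then $\Def(X,D)$ is smooth.
\end{enumerate}
On the other hand, there is a smooth pair with $X$ rational, $\kappa(K_X+\frac12D)=1$ and $\kappa(K_X+tD)=-\infty$ for all $t<\frac12$, for which $\Def(X,D)$ is singular.
\end{theorem}

As far as we know, (i) was open outside the following cases. Flenner and Zaidenberg proved the vanishing when $X$ has a $\PP^1$-fibration whose fiber meets $D$ at most three times \cite[6.2]{FZ}. The case $\kappa(K_X+D)=-\infty$ comes from the Bogomolov-Sommese vanishing theorem (see \cite[3.1]{HP} and \cite{Kawakami}). The divisor $K_X+\frac12D$ was brought into the subject by Palka \cite{Palka}. His Negativity Conjecture is the assertion that $\Q$-homology planes satisfy the hypothesis of (i), while the Rigidity Conjecture of Flenner and Zaidenberg asks for the vanishing of all cohomology of $\cT_X(-\log D)$ for those of log general type. That negativity implies rigidity was shown by Palka and Pe{\l}ka for complements of rational cuspidal curves \cite[5.3]{PP} and by Pe{\l}ka for all $\Q$-homology planes \cite[1.3]{Pelka}. Both proofs first classify the surfaces and then check the vanishing on the resulting list.

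Part (ii) is of a different nature, because there the obstruction space may be nonzero. It is close in spirit to the unobstructedness theorems for log Calabi-Yau pairs and for smooth pluri-anticanonical divisors \cite{Iacono}, \cite{Sano}. We derive it from the following structure theorem. The special fibers of an elliptic fibration and the pairs $(S_3,B_3)$, $(S_5,B_5)$, which resolve cyclic quotients of two abelian surfaces, are defined in Subsections \ref{ssec:elliptic} and \ref{ssec:abelian}. By the $j$-invariant of four points on $\PP^1$ we mean that of the double cover branched over them.

\begin{theorem}\label{thm:structure}
Let $(X,D)$ be a smooth pair such that $X$ is rational and $K_X+\frac12D$ is not big. If $H^2(\cT_X(-\log D))\neq 0$ then one of the following holds.
\begin{enumerate}[(a)]
\item $X$ has an elliptic fibration with $s\geq 3$ special fibers, and $h^2(\cT_X(-\log D))=s-2$.
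\item $\kappa(K_X+\frac12D)=0$, and for $n=3$ or $n=5$ there is a birational morphism $X\to S_n$ such that $D$ contains the proper transform of $B_n$.
\item $\kappa(K_X+\frac12D)=1$, a general fiber of the Iitaka fibration is an elliptic curve disjoint from $D$ or a $\PP^1$ meeting $D$ in four points, and its $j$-invariant is constant, equal to $0$ or $1728$.
\end{enumerate}
In cases (a) and (b) the space $\Def(X,D)$ is smooth.
\end{theorem}

The proofs are organized around Serre duality, which identifies the dual of the obstruction space with $H^0(\Omega^1_X(\log D)\otimes K_X)$. A nonzero element $\eta$ of the latter defines a foliation whose canonical divisor is at most $2K_X+D$. This foliation is never a pencil of rational curves, so Miyaoka's theorem gives \ref{thm:main}(i) at once. When $\kappa(K_X+\frac12D)=0$, the foliation has numerical Kodaira dimension zero. Using McQuillan's description of such foliations we show that it is an elliptic fibration or comes from $S_3$ or $S_5$ (see \ref{prop:k=0}). In both cases we extend $\eta$ over every infinitesimal deformation of the pair, and smoothness follows from the $T^1$-lifting theorem. When $\kappa(K_X+\frac12D)=1$, we compare the foliation with the Iitaka fibration (see \ref{prop:k=1}). The singular example belongs to case (c).

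As applications we compute the number of moduli of a class of affine surfaces, which recovers the theorems of Palka and Pe{\l}ka quoted above without any classification (see \ref{cor:affine}), and we obtain a smoothness criterion for resolutions of arbitrarily singular pairs (see \ref{cor:singular}). We do not determine which surfaces satisfy the hypothesis of \ref{thm:main}(i), so the two conjectures themselves are not decided here.

\tableofcontents

\section{Preliminaries}

\subsection{Pairs and their deformations}

Curves are irreducible and reduced. A \emph{fibration} is a surjective morphism onto a smooth curve with connected fibers. It is \emph{elliptic} if a general fiber has genus one; we do not require a section. We write $K_X$ both for a canonical divisor and for the canonical sheaf. For a smooth pair we put
$$\Ob(X,D)=H^0(\Omega^1_X(\log D)\otimes K_X)\cong H^2(\cT_X(-\log D))^*.$$

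The pair $(X,\frac12D)$ is Kawamata log terminal, so the minimal model program and the abundance theorem for log surfaces (see \cite{Fujino}) give the following.

\begin{lemma}\label{lem:abundance}
If $K_X+\frac12D$ is pseudo-effective then the positive part of its Zariski decomposition is semi-ample. In particular, $\kappa(K_X+\frac12D)\geq 0$.
\end{lemma}

Let $A$ be a local Artin $\C$-algebra. A \emph{deformation} $(\cX,\cD)$ of $(X,D)$ over $A$ consists of a deformation $\cX$ of $X$ and, for each component of $D$, of an effective relative Cartier divisor extending it.

We will use three standard facts, all proved by induction on the length of $A$. If $X$ is rational then $H^1(\cO_X)=H^2(\cO_X)=0$, so every line bundle $L$ on $X$ extends to a line bundle $\cL$ on $\cX$, unique up to isomorphism. If $H^1(L)=0$ then every section of $L$ extends to $\cL$. Finally, sections of $\cL$ which restrict to a basis of $H^0(L)$ generate the $A$-module $H^0(\cL)$.

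\begin{definition}
An element of $\Ob(X,D)$ is \emph{liftable} if for every deformation $(\cX,\cD)$ over every $A$ it extends to a section of $\Omega^1_{\cX/A}(\log\cD)\otimes K_{\cX/A}$.
\end{definition}

\begin{lemma}\label{lem:T1}
If $X$ is rational and all elements of $\Ob(X,D)$ are liftable then $\Def(X,D)$ is smooth.
\end{lemma}

\begin{proof}
Take a deformation over $\C[\varepsilon]/(\varepsilon^{n+1})$. For $k\leq n$ let $\cT_k$ and $K_k$ be the relative logarithmic tangent sheaf and the relative canonical sheaf of its reduction modulo $\varepsilon^{k+1}$. By the $T^1$-lifting theorem of Ran and Kawamata (\cite{Ka92}, \cite{FM}) it suffices to show that $H^1(\cT_n)\to H^1(\cT_{n-1})$ is surjective. In view of the exact sequence
$$0\to\cT_0\xrightarrow{\ \varepsilon^n\ }\cT_n\to\cT_{n-1}\to 0,$$
this means that $H^2(\cT_0)\to H^2(\cT_n)$ is injective.

Let $\xi$ be in the kernel and let $\eta\in\Ob(X,D)$. An extension of $\eta$ is a homomorphism $\cT_n\to K_n$, so $\langle\xi,\eta\rangle\in H^2(K_0)$ maps to zero in $H^2(K_n)$. Since $H^1(K_0)=0$, by induction $H^1(K_{n-1})=0$, hence $H^2(K_0)\to H^2(K_n)$ is injective. Thus $\langle\xi,\eta\rangle=0$ for all $\eta$, and $\xi=0$ by Serre duality.
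\end{proof}

The next lemma lets us construct extensions on a smaller model of $X$, on which the image of $D$ need not be snc.

\begin{lemma}\label{lem:pullback}
Assume $X$ is rational. Let $\pi\colon X\to X_0$ be a birational morphism onto a smooth surface and let $(\cX,\cD)$ be a deformation of $(X,D)$ over $A$. Then $\pi$ extends to a morphism $\Pi\colon\cX\to\cX_0$ onto a deformation of $X_0$, and the components of $\pi_*D$ extend to effective relative Cartier divisors on $\cX_0$ with the following property. If $\mathcal W$ is the sheaf of meromorphic relative $1$-forms generated by $\Omega^1_{\cX_0/A}$ and by the logarithmic differentials of local equations of these divisors, then
$$\Pi^*H^0(\mathcal W\otimes K_{\cX_0/A})\subseteq H^0(\Omega^1_{\cX/A}(\log\cD)\otimes K_{\cX/A}).$$
\end{lemma}

\begin{proof}
Since $R^1\pi_*\cO_X=0$, the sheaf $\pi_*\cO_{\cX}$ defines a deformation $\cX_0$ of $X_0$ and a morphism $\Pi$ (see \cite[\S2]{BW}). Write $\pi$ as a composition of blowups and let $E_1,\ldots,E_r$ be the total transforms on $X$ of their exceptional curves. We have $h^0(E_i)=\chi(E_i)=1$ and $h^2(E_i)=0$, so $h^1(E_i)=0$. Hence the equation of $E_i$ extends to a section $e_i$ of the extension of $\cO_X(E_i)$. The Jacobian of $\Pi$ is a section of the extension of $K_X-\pi^*K_{X_0}=\sum E_i$. Because $h^0(\sum E_i)=1$, it is a multiple of $e_1\cdots e_r$.

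Let $C$ be a component of $\pi_*D$. Write $\pi^*C=C'+\sum m_iE_i$, where $C'$ is a component of $D$ and $m_i\geq 0$, and let $c'$ be the equation of the given extension of $C'$. Then $c'\prod e_i^{m_i}$ is a section of $\Pi^*\cL$, where $\cL$ extends $\cO_{X_0}(C)$. By the projection formula it equals $\Pi^*c$ for a section $c$ of $\cL$, and $c=0$ is an extension of $C$. In local trivializations
$$\Pi^*\dlog c=\dlog c'+\sum m_i\,\dlog e_i$$
up to a regular form. The terms $\dlog e_i$ become regular after multiplication by the Jacobian, which proves the inclusion.
\end{proof}

\subsection{Foliations}

Our reference is \cite{Brunella}. A foliation $\cF$ on a smooth projective surface $X$ is given by a saturated invertible subsheaf $N^*_{\cF}\subset\Omega^1_X$. Its canonical divisor is $K_{\cF}=K_X-N^*_{\cF}$. A curve is \emph{invariant} if it is tangent to $\cF$ at its general point.

\begin{proposition}\label{prop:foliations}
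Assume that the pullback of $\cF$ to no smooth projective birational model of $X$ is tangent to a $\PP^1$-fibration.
\begin{enumerate}[(i)]
\item \emph{(Miyaoka)} The divisor $K_{\cF}$ is pseudo-effective.
\item \emph{(McQuillan)} If the positive part of $K_{\cF}$ is numerically trivial then $X$ is birational to $Y/\Gamma$, where $Y$ is a smooth projective surface, $\Gamma$ is a finite cyclic group of its automorphisms, and the pullback of $\cF$ to $Y$ is generated by a holomorphic vector field.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) see \cite{Miyaoka} and \cite[Ch.~7]{Brunella}. For foliations with reduced singularities (ii) is proved in \cite{McQuillan}, see also \cite[Ch.~8, 9]{Brunella} and \cite[\S2]{PS}. In general, let $g\colon(X',\cF')\to(X,\cF)$ be a reduction of singularities. By (i), $K_{\cF'}$ has a Zariski decomposition; let $P'$ be its positive part. Then $g_*P'$ is nef and $K_{\cF}-g_*P'$ is effective, so $g_*P'\equiv 0$ by the maximality of the positive part of $K_{\cF}$. The Hodge index theorem gives $P'\equiv 0$, so the reduced case applies to $\cF'$.
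\end{proof}

\subsection{Logarithmic tensors}

Let $\eta$ be a nonzero rational section of $\Omega^1_Y\otimes K_Y$ on a smooth projective surface $Y$. Its first factor defines a foliation $\cF_\eta$. We say that $\eta$ is \emph{tangent} to a fibration if $\cF_\eta$ is. Given a curve $C\subset Y$, choose coordinates at its general point so that $C=\{x=0\}$, and write
\begin{equation}\label{eq:local}
\eta=\Big(a\,\frac{dx}{x}+b\,dy\Big)\otimes(dx\wedge dy),\qquad \nu_C(\eta)=\min(\ord_Ca,\ord_Cb).
\end{equation}
The number $\nu_C(\eta)$ is the order of $\eta$ along $C$ as a section of $\Omega^1_Y(\log C)\otimes K_Y$. We call $\eta$ \emph{logarithmic on $Y$} if $\nu_C(\eta)\geq 0$ for all curves $C\subset Y$. In this case $C$ is a \emph{pole} of $\eta$ if $\ord_Ca=0$.

It is clear from \eqref{eq:local} that poles are invariant for $\cF_\eta$. The nonzero elements of $\Ob(X,D)$ are exactly the tensors which are logarithmic on $X$ and have all their poles in $D$.

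\begin{lemma}\label{lem:functorial}
Let $0\neq\eta\in\Ob(X,D)$ and let $g\colon Y\map X$ be a dominant rational map from a smooth projective surface. Then $g^*\eta$ is logarithmic on $Y$, and $\nu_C(g^*\eta)\geq 1$ for every curve $C$ contracted by $g$.
\end{lemma}

\begin{proof}
The map $g$ is regular off a finite set. Logarithmic $1$-forms pull back to logarithmic $1$-forms. Regular $2$-forms pull back to regular $2$-forms, and these pullbacks vanish along contracted curves.
\end{proof}

Let $F$ be a general fiber of a fibration of $Y$ and let $B$ be a reduced divisor on $Y$. Then $F$ meets $B$ transversally and we have an exact sequence
\begin{equation}\label{eq:fiber}
0\to\cO_F\to\Omega^1_Y(\log B)|_F\to\Omega^1_F(\log(B\cap F))\to 0,
\end{equation}
whose extension class is the Kodaira-Spencer class of the family of pointed curves $(F,B\cap F)$. Restricting to fibers, as we do below and in \ref{prop:k=1}, is the method of \cite[6.2]{FZ}, see also \cite[\S10]{Pelka}.

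\begin{lemma}\label{lem:four}
If $\eta$ is logarithmic on $Y$ then its poles meet a general fiber of any $\PP^1$-fibration of $Y$ in at least four points. In particular, $\eta$ is not tangent to a $\PP^1$-fibration.
\end{lemma}

\begin{proof}
Let $B$ be the sum of the poles and put $k=B\cdot F$. By \eqref{eq:fiber}, $\eta|_F$ is a nonzero section of an extension of $\cO_{\PP^1}(k-4)$ by $\cO_{\PP^1}(-2)$, so $k\geq 4$. If $\eta$ were tangent to the fibration, all invariant curves would be vertical and we would have $k=0$.
\end{proof}

\begin{lemma}\label{lem:basepoints}
Let $0\neq\eta\in\Ob(X,D)$. If $\cF_\eta$ is tangent to a pencil of curves of geometric genus at most one then $\eta$ is tangent to an elliptic fibration of $X$.
\end{lemma}

\begin{proof}
Let $g\colon Y\to X$ be the minimal resolution of the base points of the pencil and let $F$ be a general fiber of the resulting fibration of $Y$. By \ref{lem:functorial} and \ref{lem:four} the curve $F$ has genus one. The poles of $g^*\eta$ are vertical, so $g^*\eta|_F$ is a nonzero section of the subbundle $\cO_F\otimes K_Y|_F\cong\cO_F$, and hence has no zeros. It follows that $\nu_C(g^*\eta)=0$ for every horizontal curve $C$. If $g$ is not an isomorphism then its last exceptional curve is horizontal, which contradicts \ref{lem:functorial}.
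\end{proof}

\subsection{Rational elliptic surfaces}\label{ssec:elliptic}

Let $(X,D)$ be a smooth pair with $X$ rational. Let $f\colon X\to\PP^1$ be an elliptic fibration and let $\pi\colon X\to X_0$ be the contraction onto its relatively minimal model. Then $X_0$ is a Halphen surface of some index $m\geq 1$ (see \cite[\S2]{CD}). This means that a fiber $F$ is linearly equivalent to $-mK_{X_0}$. If $m=1$ then there are no multiple fibers. If $m\geq 2$ then there is exactly one, say $mF_0$, where $F_0\sim-K_{X_0}$ is reduced. In this case $h^0(F_0)=\chi(F_0)=1$ and $h^2(F_0)=0$, so $h^1(F_0)=0$.

\begin{definition}
A fiber of $X_0\to\PP^1$ is \emph{special} if it is multiple or if all its components are components of $\pi_*D$. We denote the number of special fibers by $s$. By $\Ob_f\subseteq\Ob(X,D)$ we denote the subspace consisting of $0$ and of the tensors tangent to $f$.
\end{definition}

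The role of complete fibers in computing obstruction spaces is familiar from the theory of $\Q$-Gorenstein smoothings, see \cite{LP} and, for K3 surfaces, \cite{RU}. The main point below is the liftability.

\begin{proposition}\label{prop:elliptic}
The space $\Ob_f$ has dimension $\max(0,s-2)$ and all its elements are liftable.
\end{proposition}

\begin{proof}
Choose a coordinate $t$ on $\PP^1$ so that the fiber $F_\infty$ over $\infty$ is smooth and not special. Let $\Omega$ be a rational $2$-form on $X_0$ with divisor $(m-1)F_0-F_\infty$. A nonzero $\eta\in\Ob_f$ is logarithmic on $X_0$, has its poles in $\pi_*D$, and can be written as $\varphi\,dt\otimes\Omega$. The rational function $\varphi$ has no horizontal poles, so it is a function of $t$.

Let $c\in\C$, put $k=\ord_c\varphi$, and let $C$ be a component of multiplicity $\mu$ of the fiber over $c$. Then
$$\nu_C(\eta)=\mu(k+1)+\ord_C\Omega,$$
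and $C$ is a pole if and only if this number is zero. For the multiple fiber we have $\mu=m$ and $\ord_C\Omega=m-1$, and for the other fibers $\ord_C\Omega=0$. So $k\geq-1$ in all cases, and $k=-1$ is possible only for a special fiber. Over $\infty$ we have $\nu_{F_\infty}(\eta)=\ord_\infty\varphi-2$, and $F_\infty$ is not a pole, so $\ord_\infty\varphi\geq 3$. Therefore $\dim\Ob_f\leq\max(0,s-2)$.

Assume now $s\geq 3$. Let $(\cX,\cD)$ be a deformation over $A$, possibly $A=\C$. Let $\cX_0$ and $\mathcal W$ be as in \ref{lem:pullback}, and put $\cL=K_{\cX_0/A}^{-m}$. The equations of the special fibers extend to sections $\sigma_1,\ldots,\sigma_s$ of $\cL$ as follows. For a non-multiple fiber we multiply, with the right multiplicities, the equations of the extensions of its components. For the multiple one we take $\tau^m$, where $\tau\in H^0(K_{\cX_0/A}^{-1})$ extends the equation of $F_0$; it exists because $h^1(F_0)=0$.

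Any two of the $\sigma_j$ restrict to a basis of $H^0(F)$, so they generate $H^0(\cL)$. Thus for $k\geq 3$ we have $\sigma_k=a_k\sigma_1+b_k\sigma_2$ with $a_k,b_k$ invertible in $A$. Put
$$\eta_k=\frac{\sigma_1d\sigma_2-\sigma_2d\sigma_1}{\sigma_1\sigma_2\sigma_k}\otimes\tau^{m-1},\qquad k=3,\ldots,s,$$
where $\tau^{m-1}=1$ if $m=1$. The first factor is a meromorphic section of $\Omega^1_{\cX_0/A}\otimes\cL^{-1}$ and the second is a section of $\cL\otimes K_{\cX_0/A}$.

The first factor is regular away from three fibers. Near the fiber $\sigma_j=0$, where $j\in\{1,2,k\}$, it is a unit times $\dlog(\sigma_j/\sigma_i)$ for any other $i\in\{1,2,k\}$. If this fiber is not multiple then the latter form is a section of $\mathcal W$. If it is multiple then $m\geq 2$ and $\tau^{m-1}\dlog(\tau^m/\sigma_i)$ is regular. Hence $\eta_k\in H^0(\mathcal W\otimes K_{\cX_0/A})$, and \ref{lem:pullback} applies to $\Pi^*\eta_k$. The restrictions of the $\Pi^*\eta_k$ to $X$ belong to $\Ob_f$. They are linearly independent, because the sections $1/\sigma_k$ have their poles on different fibers. So they form a basis of $\Ob_f$.
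\end{proof}

\subsection{Two quotients of abelian surfaces}\label{ssec:abelian}

Let $n\in\{3,5\}$ and $\zeta=e^{2\pi i/n}$. Put $A_3=\C^2/\Z[\zeta]^2$. Put $A_5=\C^2/\Z[\zeta]$, where the ring $\Z[\zeta]$ is embedded by $\zeta\mapsto(\zeta,\zeta^3)$; this is the Jacobian of the curve $u^2=w^5+1$. In both cases
$$\gamma(x,y)=(\zeta x,\zeta^{-2}y)$$
is an automorphism of $A_n$ of order $n$. It has nine fixed points for $n=3$ and five for $n=5$.

Let $S_n$ be the minimal resolution of $A_n/\langle\gamma\rangle$ and let $B_n$ be its exceptional divisor. The divisor $B_3$ consists of nine disjoint $(-3)$-curves, and $B_5$ consists of five chains, each made of a $(-2)$-curve and a $(-3)$-curve. We have $K_{S_n}+\Delta_n\equiv 0$, where $\Delta_3=\frac13B_3$ and $\Delta_5$ has coefficients $\frac15,\frac25$ on each chain. It follows that
$$K_{S_3}^2=-3,\qquad K_{S_5}^2=-2,\qquad \kappa(K_{S_n}+\tfrac12B_n)=0.$$
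Since $\kappa(K_{S_n})=-\infty$ and $A_n$ has no nonzero invariant holomorphic $1$-forms, $S_n$ is rational. The foliations in the next lemma are well known. Those on $S_3$ form a pencil found by Lins Neto \cite{LN}; for quotients of linear foliations in general see \cite{FP}.

\begin{lemma}\label{lem:Sn}
With the above notation:
\begin{enumerate}[(i)]
\item $\Ob(S_n,B_n)$ is the space of $\gamma$-invariant constant sections of $\Omega^1_{A_n}\otimes K_{A_n}$. It has dimension $2$ for $n=3$ and dimension $1$ for $n=5$.
\item Every component of $B_n$ is a pole of every nonzero element of $\Ob(S_n,B_n)$.
\item Every deformation of $(S_n,B_n)$ over an Artin ring is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\Ob(S_n,B_n)$ pulls back to an invariant tensor on $A_n$ which is holomorphic off a finite set, hence constant. The invariant constant tensors are the $\lambda\otimes(dx\wedge dy)$, where $\lambda$ is any constant $1$-form if $n=3$, and $\lambda\in\C\,dx$ if $n=5$. So in suitable linear coordinates centered at a fixed point a nonzero one equals
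$$x^2y\cdot\frac{dx}{x}\otimes\frac{dx\wedge dy}{xy}.$$
The exceptional curves over this point are the toric divisors whose valuations $v$ have $(v(x),v(y))=\frac13(1,1)$ for $n=3$, and $\frac15(1,3)$ or $\frac15(2,1)$ for $n=5$. Along each of them $x^2y$ has a simple zero, $dx/x$ has a nonzero residue and $(dx\wedge dy)/xy$ has a simple pole. This proves (i) and (ii).

In the same way we get $h^0(\cT_{S_n}(-\log B_n))=0$, because no nonzero constant vector field is invariant. The components $C$ of $B_n$ are rational, so
$$\chi(\cT_{S_n}(-\log B_n))=\chi(\cT_{S_n})-\sum_C\chi(\cO_C(C))=2K_{S_n}^2-10-\sum_C(C^2+1).$$
This equals $2$ for $n=3$ and $1$ for $n=5$. By (i) we obtain $h^1(\cT_{S_n}(-\log B_n))=0$, which gives (iii).
\end{proof}

\section{Pairs with $\kappa(K_X+\frac12D)=-\infty$}

\begin{proposition}\label{prop:pseff}
Let $(X,D)$ be a smooth pair and let $0\neq\eta\in\Ob(X,D)$. Then $\cF_\eta$ satisfies the assumption of \ref{prop:foliations}, and $2K_X+D\sim K_{\cF_\eta}+G$ for some divisor $G\geq 0$. In particular, $2K_X+D$ is pseudo-effective.
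\end{proposition}

\begin{proof}
The first statement follows from \ref{lem:functorial} and \ref{lem:four}. Since $\Omega^1_X(\log D)\subseteq\Omega^1_X(D)$, the tensor $\eta$ gives a nonzero homomorphism $\cO_X(-K_X-D)\to\Omega^1_X$, and $N^*_{\cF_\eta}$ is the saturation of its image. Hence $N^*_{\cF_\eta}\sim-K_X-D+G$ with $G\geq 0$, so $K_{\cF_\eta}\sim 2K_X+D-G$. This divisor is pseudo-effective by \ref{prop:foliations}(i).
\end{proof}

When $K_X+D$ is pseudo-effective, the last statement can also be read off from the theorem of Campana and P\u{a}un on quotients of $\Omega^1_X(\log D)$, see \cite{CP}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \ref{lem:abundance} the divisor $2K_X+D$ is not pseudo-effective, so $\Ob(X,D)=0$ by \ref{prop:pseff}.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $S$ be a smooth affine surface of log general type which contains no curve isomorphic to $\C^1$, and let $(X,D)$ be its minimal smooth completion. If $\kappa(K_X+\frac12D)=-\infty$ then $\Def(X,D)$ is smooth of dimension $e(S)-\chi(\cO_X)$, where $e$ is the topological Euler characteristic.
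\end{corollary}

\begin{proof}
Let $K_X+D=P+N$ be the Zariski decomposition. By \cite[6.20]{Fujita} the assumptions imply that $N$ is the bark of $D$, so $N$ is supported on $D$ and $\lfloor N\rfloor=0$. Then $2K_X+D=K_X+\lceil P\rceil$, and the Kawamata-Viehweg vanishing theorem gives $\chi(2K_X+D)=h^0(2K_X+D)=0$. The sheaf $\cT=\cT_X(-\log D)$ has $c_1=-(K_X+D)$ and $c_2=e(S)$, so by the Riemann-Roch theorem
$$\chi(\cT)=\chi(2K_X+D)+\chi(\cO_X)-e(S)=\chi(\cO_X)-e(S).$$
We have $h^0(\cT)=0$, because $S$ is of log general type, and $h^2(\cT)=0$ by \ref{thm:main}(i).
\end{proof}

A $\Q$-homology plane of log general type is affine, has $e(S)=\chi(\cO_X)=1$, and contains no $\C^1$ by \cite{MT}. So if it satisfies $\kappa(K_X+\frac12D)=-\infty$ then all cohomology of $\cT_X(-\log D)$ vanishes. This is the implication proved in \cite{PP} and \cite{Pelka}.

\section{Pairs with $\kappa(K_X+\frac12D)=0$}

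In this section $(X,D)$ is a smooth pair with $X$ rational.

\begin{proposition}\label{prop:k=0}
Assume $\kappa(K_X+\frac12D)=0$. Let $\eta\in\Ob(X,D)$ be nonzero and not tangent to any elliptic fibration of $X$. Then for $n=3$ or $n=5$ there is a birational morphism $\pi\colon X\to S_n$ such that $\eta\in\pi^*\Ob(S_n,B_n)$ and $D$ contains the proper transform of $B_n$. Moreover, $\eta$ is liftable.
\end{proposition}

\setcounter{claim}{0}
\begin{proof}
By \ref{lem:abundance} the positive part of $2K_X+D$ is numerically trivial, so by \ref{prop:pseff} the same holds for $K_{\cF_\eta}$. Let $Y$ and $\Gamma$ be as in \ref{prop:foliations}(ii). We denote the pullback of $\eta$ to $Y$ by $\eta_Y$ and a holomorphic vector field generating $\cF_{\eta_Y}$ by $v$. By \ref{lem:functorial}, $\eta_Y$ is logarithmic on $Y$ and on all its blowups.

\begin{claim}
$Y$ is an abelian surface and $\cF_{\eta_Y}$ has no invariant curves.
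\end{claim}

\begin{proof}
Let $G$ be the Zariski closure of $\exp(\C v)$ in the algebraic group $\operatorname{Aut}^0(Y)$. It is connected and commutative. If its general orbits have dimension one then their closures form a pencil of invariant curves of geometric genus at most one. The same is then true for their images on $X$, which is impossible by \ref{lem:basepoints}. So $G$ has an open orbit. Since $G$ is commutative and acts faithfully, we may identify this orbit with $G$. An invariant curve meeting $G$ would contain a coset of $\exp(\C v)$, but these cosets are Zariski dense. Hence all invariant curves, and in particular all poles of $\eta_Y$, lie in $Y\setminus G$.

Suppose $G$ is not complete. By Chevalley's theorem it contains a subgroup $H$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. After some blowups over $Y\setminus G$, the map $G\to G/H$ extends to a $\PP^1$-fibration whose general fiber has at most two points outside $G$. This contradicts \ref{lem:four}. Thus $Y=G$ is an abelian surface.
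\end{proof}

Dividing $Y$ by the subgroup of translations contained in $\Gamma$, we may assume that $\Gamma$ contains no nontrivial translation. Let $\gamma$ be a generator of $\Gamma$ and let $n$ be its order.

\begin{claim}
We have $n\in\{3,5\}$ and $Y\cong A_n$, with the action of $\Gamma$ described in Subsection \ref{ssec:abelian}.
\end{claim}

\begin{proof}
By Claim 1 the tensor $\eta_Y$ has no poles, so it is constant. It is also $\Gamma$-invariant. Hence there are linear coordinates in which $\eta_Y=dx\otimes(dx\wedge dy)$ and the linear part of $\gamma$ is diagonal. The invariance shows that this linear part is $\operatorname{diag}(\zeta,\zeta^{-2})$ for a primitive $n$-th root of unity $\zeta$. Changing the generator, we may assume $\zeta=e^{2\pi i/n}$. Since $X$ is rational, $dy$ is not invariant, so $n\geq 3$. Then $1$ is not an eigenvalue, so $\gamma$ has a fixed point, which we take as the origin.

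If $n$ is even then $\gamma^{n/2}-1=\operatorname{diag}(-2,0)$. The kernel of this endomorphism contains an elliptic curve on which $dx$ vanishes, contrary to Claim 1. So $n$ is odd. The number $\zeta$ is an eigenvalue of an automorphism of the lattice $H_1(Y,\Z)\cong\Z^4$, so it has degree at most $4$ over $\Q$. Hence $n\in\{3,5\}$. Now $H_1(Y,\Z)$ is a torsion-free module over the principal ideal domain $\Z[\zeta]$, so it is free, of rank $2$ for $n=3$ and of rank $1$ for $n=5$. This identifies $Y$ with $A_n$.
\end{proof}

We obtain a birational map $g\colon S_n\map X$, and $g^*\eta\in\Ob(S_n,B_n)$ by \ref{lem:Sn}(i).

\begin{claim}
The map $\pi=g^{-1}$ is a morphism and $D$ contains the proper transform of $B_n$.
\end{claim}

\begin{proof}
We check that $\nu_C(g^*\eta)=0$ for every curve $C\subset S_n$. For components of $B_n$ this follows from \ref{lem:Sn}(ii). Any other curve is not invariant by Claim 1, and $g^*\eta$ is regular and nonzero at its general point, so $\ord_Cb=0$ in \eqref{eq:local}. By \ref{lem:functorial} the map $g$ contracts no curve. A point of indeterminacy of $g^{-1}$ would be the image of a curve contracted by $g$, so $g^{-1}$ is a morphism. The proper transforms of the components of $B_n$ are poles of $\eta$, hence they are components of $D$.
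\end{proof}

Finally, take a deformation of $(X,D)$ and apply \ref{lem:pullback} to $\pi$. By Claim 3 the components of $B_n$ extend to $\cX_0$. The resulting deformation of $(S_n,B_n)$ is trivial by \ref{lem:Sn}(iii). Therefore $g^*\eta$ extends to a section of $\mathcal W\otimes K_{\cX_0/A}$, and the pullback of this section extends $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By part (i) we may assume that $\kappa(K_X+\frac12D)=0$. A nonzero element of $\Ob(X,D)$ is liftable by \ref{prop:elliptic} if it is tangent to an elliptic fibration, and by \ref{prop:k=0} otherwise. We conclude by \ref{lem:T1}.
\end{proof}

\begin{corollary}\label{cor:singular}
Let $Z$ be a normal projective rational surface and let $B$ be a reduced Weil divisor on $Z$, possibly zero, with $\kappa(K_Z+\frac12B)\leq 0$. Let $X\to Z$ be a log resolution of $(Z,B)$ and let $D$ be the sum of the exceptional curves and of the proper transform of $B$. Then $\Def(X,D)$ is smooth.
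\end{corollary}

\begin{proof}
For $k>0$ the pushforward embeds $H^0(k(2K_X+D))$ into $H^0(k(2K_Z+B))$. Hence $\kappa(K_X+\frac12D)\leq 0$, and \ref{thm:main}(ii) applies.
\end{proof}

Nothing is assumed here about the singularities of $Z$ or $B$. The corollary covers, for instance, all rational log Enriques surfaces.

\section{Pairs with $\kappa(K_X+\frac12D)=1$}

Assume that $X$ is rational and $\kappa(K_X+\frac12D)=1$. By \ref{lem:abundance} the positive part of $K_X+\frac12D$ is numerically a positive multiple of a general fiber $F$ of a fibration $f\colon X\to\PP^1$, the Iitaka fibration. The positive and the negative part are orthogonal, so $(2K_X+D)\cdot F=0$. Thus either $F$ is an elliptic curve disjoint from $D$, or $F\cong\PP^1$ and $D\cdot F=4$. In both cases we write $j$ for the $j$-invariant of $(F,D\cap F)$.

\begin{proposition}\label{prop:k=1}
If some nonzero $\eta\in\Ob(X,D)$ is not tangent to $f$ then $j$ is constant, equal to $0$ or $1728$.
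\end{proposition}

\begin{proof}
Tensor \eqref{eq:fiber}, taken for $(X,D)$, with $K_X|_F$. The quotient becomes $\cO_F(2K_F+D|_F)\cong\cO_F$. The image of $\eta|_F$ in it is nonzero, hence nowhere zero, so the sequence splits. The Kodaira-Spencer class of a general fiber is therefore zero, and $j$ is constant. It follows that there are a smooth projective curve $C$, a Galois cover $C\to\PP^1$ and a birational map $C\times F\map C\times_{\PP^1}X$ over $C$, under which $C\times(D\cap F)$ corresponds to the horizontal part of $D$.

Let $q$ be a nonzero quadratic differential on $F$ with at most simple poles at $D\cap F$. It is unique up to a scalar. Consider the pullback of $\eta$ to $C\times F$ and its image in
$$\Omega^1_{C\times F/C}\otimes K_{C\times F}\cong K_C\boxtimes K_F^{2}.$$
This image equals $\alpha\otimes q$ for a nonzero rational $1$-form $\alpha$ on $C$. For a fiber $\{x=0\}$ of $C\times F\to C$ it is the term $b\,dy\otimes(dx\wedge dy)$ of \eqref{eq:local}. By \ref{lem:functorial} we have $\ord b\geq 0$ along every such fiber, so $\alpha$ is holomorphic.

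The Galois group acts birationally on $C\times F$ and preserves $\alpha\otimes q$. On general fibers it induces automorphisms of $(F,D\cap F)$. Suppose $j\neq 0,1728$. Then all these automorphisms preserve $q$. Indeed, on $F$, or on its double cover branched over $D\cap F$, the differential $q$ is the square of a holomorphic $1$-form, and automorphisms of a genus one curve with $j\neq 0,1728$ multiply this form by $\pm1$. Hence $\alpha$ is invariant, so it descends to a nonzero holomorphic $1$-form on $\PP^1$; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By \ref{thm:main}(i) the number $\kappa=\kappa(K_X+\frac12D)$ equals $0$ or $1$.

Assume $\kappa=1$ and (c) fails. By \ref{prop:k=1} all nonzero elements of $\Ob(X,D)$ are tangent to the Iitaka fibration, which is then elliptic by \ref{lem:four}. So (a) holds by \ref{prop:elliptic}.

Assume $\kappa=0$ and (b) fails. By \ref{prop:k=0} the space $\Ob(X,D)$ is the union of the subspaces $\Ob_f$, where $f$ runs over the elliptic fibrations of $X$. A fibration is determined by the numerical class of its fiber, so there are at most countably many of them. Since a complex vector space of finite dimension is not a countable union of proper subspaces, $\Ob(X,D)=\Ob_f$ for some $f$. Again (a) holds by \ref{prop:elliptic}.

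In case (a) we have $\Ob(X,D)=\Ob_f$ by comparing dimensions, so $\Def(X,D)$ is smooth by \ref{prop:elliptic} and \ref{lem:T1}. In case (b) it is smooth by \ref{thm:main}(ii).
\end{proof}

It remains to produce the singular example. As in the work of Kas \cite{Kas} and of Burns and Wahl \cite{BW}, the obstruction comes from a $(-2)$-curve.

\begin{construction}\label{con:example}
Let $C$ be the smooth projective curve of genus three given by $u^2=w^8-1$. The group $\Gamma=\langle\sigma,\iota\rangle\cong(\Z/2)^2$ acts on $C\times\PP^1$ by
$$\sigma(u,w;y)=(-u,w;-y),\qquad\iota(u,w;y)=(u,-w;-1/y).$$
The fixed points of $\sigma$ are given by $u=0$, $y\in\{0,\infty\}$. Those of $\iota$ are given by $w\in\{0,\infty\}$, $y=\pm i$. The element $\sigma\iota$ acts freely already on $C$. So $(C\times\PP^1)/\Gamma$ has only ordinary double points, eight coming from $\sigma$ and four coming from $\iota$. Let $X$ be its minimal resolution.

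Let $D$ be the sum of the proper transform of the image of $C\times\{0,\infty,1,-1\}$ and of the eight $(-2)$-curves coming from $\sigma$. This is an snc divisor, disjoint from the four $(-2)$-curves coming from $\iota$. The surface $X$ has a $\PP^1$-fibration over $C/\Gamma\cong\PP^1$, so it is rational. A fiber $F$ satisfies $(K_X+tD)\cdot F=4t-2$. Hence $\kappa(K_X+tD)=-\infty$ for $t<\frac12$, and $K_X+\frac12D$ is not big.
\end{construction}

\setcounter{claim}{0}
\begin{proof}[Proof of Theorem \ref{thm:main} (the last statement)]
Let $(X,D)$ be as in \ref{con:example}. It suffices to show that $\Def(X,D)$ is singular, because then part (ii) forces $\kappa(K_X+\frac12D)=1$. Fix one of the $(-2)$-curves coming from $\iota$ and call it $R$.

\begin{claim}
There is $\eta\in\Ob(X,D)$ which in a neighborhood of $R$ equals $\beta\otimes\Omega$, where $\beta$ is a holomorphic $1$-form and both $\Omega$ and $d\beta$ are nowhere vanishing holomorphic $2$-forms.
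\end{claim}

\begin{proof}
The form $\alpha=w\,dw/u$ is holomorphic on $C$. Its zeros are simple and they are the four fixed points of $\iota$. We have $\sigma^*\alpha=-\alpha$ and $\iota^*\alpha=\alpha$. The quadratic differential $dy^2/(y^3-y)$ transforms in the same way, so the tensor
$$\eta=\frac{dy}{y^3-y}\otimes(\alpha\wedge dy)$$
is $\Gamma$-invariant. Away from the exceptional curves it descends to a section of $\Omega^1_X(\log D)\otimes K_X$.

At a fixed point choose coordinates $x$ on $C$ and $z$ on $\PP^1$ in which the stabilizer acts by $(x,z)\mapsto(-x,-z)$. Then $\eta=\frac{dz}{z}\otimes\Omega$ at the fixed points of $\sigma$, and $\eta=x\,dz\otimes\Omega$ at the fixed points of $\iota$. Here $\Omega$ is $dx\wedge dz$ times an invariant unit, so it generates $K_X$ near the exceptional curve. In the charts $(x^2,z/x)$ and $(z^2,x/z)$ of the resolution we see that $dz/z$ has logarithmic poles along $D$ in the first case, and that $\beta=x\,dz$ is holomorphic in the second. Finally, $d\beta=dx\wedge dz$ vanishes nowhere near $R$.
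\end{proof}

Let $U$ be a neighborhood of $R$ as in Claim 1, disjoint from $D$. Write $d\beta=h\Omega$ on $U$. The holomorphic function $h$ has a constant value $h_0\neq 0$ on $R$. Choose a Hermitian metric on $\cO_X(R)$ in which the equation of $R$ has norm one outside a compact subset of $U$, and let $\varphi$ be its Chern form. It is a closed $(1,1)$-form with compact support in $U$. Define a $(0,1)$-form $\xi$ with values in $\cT_X$ and support in $U$ by $i_\xi\Omega=\varphi$, where $i$ denotes contraction. Then $\bar\partial\xi=0$, so $\xi$ represents a class in $H^1(\cT_X(-\log D))$.

\begin{claim}
The class of $[\xi,\xi]$ in $H^2(\cT_X(-\log D))$ is nonzero.
\end{claim}

\begin{proof}
Put $\psi=i_\xi i_\xi\Omega$. This is a $(0,2)$-form with compact support in $U$. Since $\partial(i_\xi\Omega)=0$, the Tian-Todorov lemma (\cite{Tian}, \cite{Todorov}) gives $i_{[\xi,\xi]}\Omega=\pm\partial\psi$. Contracting the identity $\beta\wedge\Omega=0$ with $[\xi,\xi]$, and the identity $\Omega\wedge\Omega=0$ twice with $\xi$, we get
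$$(i_{[\xi,\xi]}\beta)\wedge\Omega=\pm\beta\wedge\partial\psi,\qquad\Omega\wedge\psi=-\varphi\wedge\varphi.$$
By Stokes' theorem the Serre pairing of $[\xi,\xi]$ with $\eta$ equals
$$\int_U(i_{[\xi,\xi]}\beta)\wedge\Omega=\pm\int_U\beta\wedge\partial\psi=\pm\int_Ud\beta\wedge\psi=\pm\int_Uh\varphi\wedge\varphi.$$
The form $h\varphi$, extended by zero to $X$, is $\bar\partial$-closed. So by the Poincar\'e-Lelong formula the last integral equals $\int_Rh\varphi=h_0R^2=-2h_0\neq 0$.
\end{proof}

The class of $[\xi,\xi]$ is the obstruction to extending the first order deformation $\xi$ to the second order. Therefore $\Def(X,D)$ is singular.
\end{proof}

\end{document}
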